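\documentclass[aps,floatfix,prd,onecolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cN{{\cal N}}
\def\cR{{\cal R}}

\title{Self-Consistent Screening and Chiral Restoration in the Linear Confinement Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ring-summed gap equations of the linear confinement model are studied analytically in the static, long wavelength limit. The full quark energy is kept in every thermal distribution, so that no infrared prescription is required. Earlier computations with the physical string tension place chiral restoration at 38 MeV without ring diagrams and at 10 MeV with them. We prove that the ring equations exclude such temperatures, and that screening cannot set in continuously. For three colours, two flavours and a string tension of 0.2 GeV$^2$, a chirally symmetric solution that is stable against mass generation first appears between $T=100$ and $140$ MeV at zero density, and between $\mu=228$ and $248$ MeV at zero temperature. The threshold is found in closed form for many flavours and for many colours. In the latter case it grows as $(N/n_f)^{1/6}$.
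\end{abstract}

\maketitle

\section{Introduction}

The relation between confinement and chiral symmetry breaking in hot and dense matter is a long-standing problem of QCD. Potential models based on the Coulomb gauge Hamiltonian are among the few continuum approaches in which both phenomena follow from one interaction. Their use in medium is obstructed by the infinite energy of a confined quark, which removes the temperature from the gap equation\cite{DM}. The usual remedy is to put a finite energy into the Fermi distributions by hand\cite{AAL}. This gives a transition temperature of 38 MeV for the string tension required by spectroscopy\cite{LS,GNW}, whereas lattice QCD gives $132^{+3}_{-6}$ MeV in the chiral limit\cite{hot}. The same remedy underlies current model studies of confined but chirally symmetric matter\cite{GNW,G26}.

Lo and Swanson proposed that the divergence should instead be removed by summing ring diagrams\cite{LS}. Their numerical solution indicated a first order transition at about 10 MeV. They concluded that simple confinement models cannot describe spectroscopy and thermodynamics together.

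Here we derive rigorous bounds on the solutions of the ring equations. A nearly confining interaction gives quarks a large velocity, which depletes their density of states and so prevents them from screening. We show that this feedback makes the onset of screening discontinuous and raises the restoration temperature by at least an order of magnitude over the value in Ref.~\cite{LS}. We bracket the thresholds on both axes of the phase diagram, bound them in the rest of the plane, and obtain them exactly in two limits. To our knowledge no such bounds were available before. All numbers derived below come from evaluating closed expressions; no integral equation is solved numerically.

\section{The Confinement Model and Screening}

\subsection{The Gap Equations}

The model contains $n_f$ massless quarks with $N$ colours:
\be
H=\int\bar\psi(-i\vec\gamma\cdot\nabla)\psi+\frac12\int\rho^a(x)V(x-y)\rho^a(y),
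\qquad C_FV(q)=\frac{8\pi b}{q^4}.
\ee
Here $\rho^a=\psi^\dagger T^a\psi$ and $C_F=(N^2-1)/2N$. Values in MeV refer to $N=3$ and $b=0.2$ GeV$^2$.

We adopt the truncation of Ref.~\cite{LS}. The self energy is the rainbow diagram built on $V_{\rm ring}=V/(1-\Pi V)$, where $\Pi$ is the loop of dressed quarks in the static, long wavelength limit:
\be
\Pi=-\frac{n_f}{T}\int\frac{d^3p}{(2\pi)^3}\,[n(1-n)+\bar n(1-\bar n)],
\qquad n,\bar n=\frac{1}{e^{(E\mp\tilde\mu)/T}+1}.
\label{Pi}
\ee
The quark energy is $E=(A^2p^2+B^2)^{1/2}$, and $A$, $B$, $\tilde\mu$ are the scalar functions in the inverse propagator. For free quarks $\Pi=-n_f(T^2/6+\mu^2/2\pi^2)$, as in Ref.~\cite{LS}. The explicit low momentum formula printed there is twice Eq.~\ref{Pi} at $\mu=0$. We therefore treat both $n_f=1$ and $n_f=2$, which covers either reading of that one-flavour computation.

The ring potential is $C_FV_{\rm ring}=8\pi b/(q^4+\kappa^4)$ with $\kappa^4=-8\pi b\,\Pi/C_F$. When $\kappa>0$ we measure $B$, $E$ and $\tilde\mu$ in units of $\kappa$ and set
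\be
r=\frac p\kappa,\qquad a=rA,\qquad \lambda=\frac b{\kappa^2},\qquad
\tau=\frac T\kappa,\qquad m=\frac\mu\kappa,\qquad \nu=\frac{n_f}{C_F}.
\ee
Introduce the kernels
\be
w(q)=\frac1{2\pi^2(1+q^4)},\qquad
K_j(r,q)=q^2\int d\Omega_q\,(\hat r\cdot\hat q)^j\,w(|\vec r-\vec q|),
\ee
and write $K_j[u]=\int_0^\infty K_j(r,q)u(q)\,dq$. With $\Theta=1-n-\bar n$ the gap equations are
\be
a=r+\lambda K_1[a\Theta/E],\qquad B=\lambda K_0[B\Theta/E],\qquad
\tilde\mu=m+\lambda K_0[n-\bar n],
\label{gap}
\ee
together with the screening condition
\be
\cR\equiv\frac{4\nu\lambda}{\pi}\,\chi=1,\qquad
\chi=\frac1\tau\int_0^\infty r^2\,[n(1-n)+\bar n(1-\bar n)]\,dr .
\label{screen}
\ee
We consider homogeneous, isotropic solutions without nodes, $a,B\ge0$. ``Zero density'' means $\mu=\tilde\mu=0$.

\subsection{Infrared Behaviour of the Gap Equations}

The value $\kappa=0$ is self-consistent at every $T$ and $\mu$. In this case $E$ is infinite, $n=\bar n=0$ and $\Pi=0$, and the vacuum gap equation is recovered. Its chirally symmetric solution is unstable\cite{amer}, and its broken solution is that of Adler and Davis\cite{AD}. We call the latter the confined solution.

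Earlier work has mostly treated this behaviour as a defect. Davis and Matheson subtract $E(0)$ from the energy\cite{DM}, and a related shift is used in Ref.~\cite{WK}. Alkofer, Amundsen and Langfeld (AAL) replace $E$ with $E/A$\cite{AAL}, which yields $T_c\approx0.084\sqrt b$\cite{GNW}. The Orsay group projects onto colour singlets\cite{orsay}. Quandt {\it et al.} compactify a spatial direction and find 92 MeV with a Coulomb string tension of 2.5 times the Wilson value\cite{Q}.

Ref.~\cite{LS} also suggests subtracting the value of $B\Theta/E$ at $\vec q=\vec p$ under the integral for $B$. This changes the equation in an essential way. At a positive maximum of $B\Theta/E$ the subtracted integral cannot be positive, so only $B=0$ survives. We make no subtraction.

The other work closest to ours is that of Guo and Szczepaniak\cite{GS}. They observed that the polarisation vanishes in the confining limit, and they found self-regulated screened solutions numerically at $T=0$ and fixed Fermi momentum. Later studies of the ring sum have used contact interactions, with a Polyakov loop to suppress screening at low temperature\cite{LSRS}.

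A solution will be called {\it screened} if $\kappa>0$ and {\it symmetric} if $B=0$. A symmetric solution is {\it stable} if the linearised equation for $B$ has no eigenvalue above unity, that is, if
\be
\int\frac E\Theta\,|\psi|^2\,d^3r\ \ge\ \lambda\int\psi^*\,(w*\psi)\,d^3r
\label{stab}
\ee
for all $\psi$. This is the analogue of the linear criterion of BCS theory\cite{HHSS}. Stable symmetric solutions are necessarily screened, and we call them {\it restored}.

\subsection{Properties of the Kernel}

Direct evaluation gives
\be
\int w\,d^3q=\frac1{\sqrt2},\qquad \int|\partial_zw|\,d^3q=\frac12,\qquad
4\pi\max|w'|=\frac8\pi\Big(\frac35\Big)^{3/4}\Big(\frac58\Big)^2<0.68 .
\label{wfacts}
\ee
In $K_1$ we pair $\vec q$ with $-\vec q$ and integrate over the hemisphere $\hat r\cdot\hat q>0$, on which $0\le|\vec r+\vec q|-|\vec r-\vec q|\le2r\,\hat r\cdot\hat q$. Since $w$ is decreasing,
\be
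0\le K_1\le K_0\le\frac2\pi q^2,\qquad K_1\le q^2\min\Big(0.227\,r,\ \frac1{2\pi}\Big).
\label{Kb}
\ee

The self energy of the symmetric Dirac sea is $\lambda\Sigma$, where $\Sigma=K_1[1]$. The angular average of $\partial_r|\vec r-\vec q|$ is $1-q^2/3r^2$ for $q<r$ and $2r/3q$ for $q>r$. Hence
\begin{align}
\Sigma(r)&=\frac2\pi\int_0^r\Big(1-\frac{q^2}{3r^2}\Big)\frac{q^2dq}{1+q^4}
+\frac{4r}{3\pi}\int_r^\infty\frac{q\,dq}{1+q^4},\label{Sig}\\
\Sigma'(r)&=\frac4{3\pi}\int_0^\infty\min\Big(1,\frac{q^3}{r^3}\Big)\frac{q\,dq}{1+q^4},\qquad
\Sigma''(r)=-\frac4{\pi r^4}\int_0^r\frac{q^4dq}{1+q^4}.\label{Sigp}
\end{align}
Thus $\Sigma$ is concave and increases from $0$ to $1/\sqrt2$, with
\be
\frac13-\frac{2r^2}{5\pi}\le\Sigma'\le\frac13,\qquad
\frac r3-\frac{2r^3}{15\pi}\le\Sigma\le\frac r3 .
\label{small}
\ee
The last integral in Eq.~\ref{Sigp} is at most $r-\pi/2\sqrt2+1/3r^3$. Integrating twice from infinity gives
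\be
\Sigma\ge\frac1{\sqrt2}-\frac2{\pi r}+\frac{\sqrt2}{6r^2}-\frac2{45\pi r^5},
\qquad \Sigma(3/2)>0.3855,\qquad \Sigma(2)>0.447 .
\label{large}
\ee
The elementary integrals at $r=1$ give $\Sigma(1)\approx0.293613$ and $\Sigma'(1)\approx0.223125$. By concavity
\be
\Sigma\le0.0705+0.2232\,r .
\label{tangent}
\ee
Finally, Eqs.~\ref{Kb} and \ref{small}, applied separately to $r\le0.71$ and $r\ge0.71$, imply
\be
K_1(r,q)\le\tfrac34\,q^2\,\Sigma(r).
\label{K34}
\ee

\subsection{General Properties of Screened Solutions}
\label{general}

This subsection uses only Eqs.~\ref{gap} and $\cR\le1$. Define
\be
\cN=\int_0^\infty r^2(n+\bar n)\,dr,\qquad X=\frac{\pi\tau}{2\nu\lambda}\ge2\tau\chi,\qquad
F(x)=\frac1{4\cosh^2(x/2)} .
\ee
The function $F$ is a probability density with variance $\pi^2/3$.

The matrix $\gamma_0(\vec\gamma\cdot\hat r\,a+B)-\tilde\mu$ has eigenvalues $\pm E-\tilde\mu$. By Eqs.~\ref{gap} it equals $\gamma_0\vec\gamma\cdot\vec r-m+\lambda\,w*\Gamma$, where $\Gamma$ is Hermitian with eigenvalues $1-2n$ and $2\bar n-1$. Since $\|\Gamma\|\le1$, Eq.~\ref{wfacts} gives
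\be
|\partial_r(E\mp\tilde\mu)|\le1+\lambda/2 .
\label{lip}
\ee
Let $s$ be the largest radius at which $E=|\tilde\mu|$, with $s=0$ if there is none. With $v=1+\lambda/2$ and $s>0$, Eq.~\ref{lip} and Jensen's inequality give $\chi\ge\tau^{-1}\int_0^\infty r^2F(v(r-s)/\tau)\,dr\ge s^2/v$. For $r>s$ one has $n\le2n(1-n)$, and likewise for $\bar n$, while $n+\bar n\le1$ everywhere. Therefore
\be
s^2\le\frac\pi{4\nu}\Big(\frac12+\frac1\lambda\Big),\qquad \cN\le\frac{s^3}3+X .
\label{apriori}
\ee
At zero density $s=0$. Adding the equations for $a$ and $B$, and using $K_0\ge K_1$, $a+B\ge E$ and Eq.~\ref{K34}, we also obtain
\be
\sqrt2\,E\ \ge\ a+B\ \ge\ r+\lambda K_1[\Theta]\ \ge\ r+\lambda\max\big(0,1-\tfrac34\cN\big)\,\Sigma .
\label{Elow}
\ee
The factor $\sqrt2$ can be dropped if $B=0$.

For symmetric solutions it is convenient to join quarks and antiquarks into one band on the whole real line. For $r\ge0$ put $\epsilon(\pm r)=\pm E(r)-\tilde\mu(r)$, $f(r)=n(r)$ and $f(-r)=-\bar n(r)$, and extend $\Sigma$ as an odd function. The equations become
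\be
\epsilon=r-m+\lambda(\Sigma-D),\qquad D(r)=\int_{-\infty}^\infty Q(r,q)f(q)\,dq,\qquad
\chi=\frac1\tau\int_{-\infty}^\infty r^2F(\epsilon/\tau)\,dr ,
\label{band}
\ee
where $Q(r,q)=q^2\int d\Omega_e\,(1+e_z)\,w(|r\hat z-q\hat e|)$. Since $0\le Q\le2q^2/\pi$ and $|\partial_rQ|\le0.68\,q^2$,
\be
|D(r)-D(r')|\le0.68\,\cN\min(|r-r'|,1).
\label{Dlip}
\ee

We shall need $D$ for a filled Fermi sphere, $D_s(r)=\int_0^sQ(r,q)\,dq$. For radial $u$ one has
\be
(w*u)(r)=\frac1r\int_{-\infty}^\infty\omega(r-x)\,x\,u(|x|)\,dx,\qquad
\omega(x)=\frac14-\frac{\arctan x^2}{2\pi}.
\ee
Apply this to the step function of the sphere and to $\min(q-s,0)$, whose gradient is $\hat q$ inside the sphere. The result is
\be
D_s(r)=\int_{-s}^s\omega(r-x)\Big[\frac{x+2|x|-s}r-\frac{x(|x|-s)}{r^2}\Big]dx .
\ee
A partial integration of Eq.~\ref{Sigp} gives $\Sigma'=4r^{-3}\int_0^rx^2\omega\,dx$, so that $\Sigma=2\int_0^r(1-x^2/r^2)\,\omega\,dx$. Substituting $x=s(1-t)$ in $D_s$, and integrating by parts once in $D_s'$, we find
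\begin{align}
P(s)&\equiv\Sigma(s)-D_s(s)=s\int_0^2t(2-t)\,\omega(st)\,dt,\nonumber\\
U(s)&\equiv\Sigma'(s)-D_s'(s)=\frac12-\int_0^2t(3-2t)\,\omega(st)\,dt .
\end{align}
Note that $sP(s)=\int_0^{2s}x(2-x/s)\,\omega(x)\,dx$ is positive and increasing. The inequalities $\max(0,x-x^3/3)\le\arctan x\le x$, applied according to the sign of the integrand, yield
\be
0\le P-\Big(\frac s3-\frac{4s^3}{5\pi}\Big)\le\frac{32s^7}{27\pi},\qquad
-\frac{4s^2}{5\pi}\le U-\frac13\le-\frac{0.8s^2-6.3s^6}{2\pi}.
\label{PU}
\ee

\subsection{Existence and Stability}
\label{exist}

{\it For any $T>0$, $\mu\ge0$ and $\lambda_1>0$, Eqs.~\ref{gap} have a symmetric solution with $\tilde\mu\ge m$, $\lambda\le\lambda_1$ and $\cR\le1$, such that either $\cR=1$ or $\lambda=\lambda_1$.}

To see this, work in physical units and let $\kappa_1^2=b/\lambda_1$. Consider pairs of functions $(E-p,\ \tilde\mu-\mu)$ with values in $[0,b/\sqrt2\kappa_1]$ and Lipschitz constant at most $\lambda_1/2$. They form a convex set that is compact under locally uniform convergence. Given such a pair, compute $n$, $\bar n$ and $\Pi$, set $\kappa^4=\max(\kappa_1^4,-8\pi b\Pi/C_F)$, and evaluate the right hand sides of Eqs.~\ref{gap}. This maps the set into itself by Eq.~\ref{wfacts}, and the map is continuous by dominated convergence. The Schauder--Tychonoff theorem supplies a fixed point, which has the stated properties. At zero density one keeps $\tilde\mu=0$ throughout.

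A full solution therefore exists whenever $\lambda=\lambda_1$ would imply $\cR>1$.

{\it A symmetric solution is stable if any one of the following holds:}
\be
{\rm(i)}\ \ \lambda\le2\sqrt2,\qquad {\rm(ii)}\ \ \lambda\le2\sqrt2\,\tau,\qquad
{\rm(iii)}\ \ \frac1\lambda\ge\frac16+0.227\,\cN .
\label{crit}
\ee

In position space the convolution with $w$ is multiplication by
\be
\hat w(x)=\frac{e^{-y}\sin y}{\sqrt2\,y}\ \le\ u(x)\equiv\frac1{\sqrt2\,(1+x^2)},\qquad y=\frac x{\sqrt2}.
\ee
For $y\le\pi$ the inequality follows from $\sin y\le ye^{-y^2/6}$ and
$e^{y+y^2/6}\ge1+y+\frac23y^2+\frac13y^3+\frac5{36}y^4\ge1+2y^2$. For $y>\pi$ it follows from $\sin y\le1$.

The Fourier transforms of $(1+x^2)^{-1}$ and $(1+x^2)^{-2}$ are $2\pi^2e^{-r}/r$ and $\pi^2e^{-r}$, so $|\nabla|u=2\sqrt2\,u^2$. Thus $u^{1/2}|\nabla|^{-1}u^{1/2}$ has a positive kernel and the positive eigenfunction $u^{3/2}$, and its norm is $1/2\sqrt2$. (This is the extremal case of a Sobolev inequality\cite{lieb}.) If $G\equiv\lambda\Theta/E\le G_1/r+G_0$, then
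\be
G^{1/2}\hat w\,G^{1/2}\le\|u^{1/2}G\,u^{1/2}\|\le\frac{G_1}{2\sqrt2}+\frac{G_0}{\sqrt2},
\ee
and Eq.~\ref{stab} holds when $G_1/2+G_0\le\sqrt2$. Case (i) follows from $E\ge r$, and case (ii) from $\Theta\le\tanh(E/2\tau)$.

In case (iii) Eq.~\ref{Kb} gives $E/\lambda\ge r/6+\Sigma$. Moreover $\Sigma\ge r(10-r)/[6(5+r)]$. For $r\le3/2$ this follows from Eq.~\ref{small}. For larger $r$ it follows from Eq.~\ref{large}, because the right side is below $0.381$ for $r\le2$ and below $0.4466$ everywhere. Hence $G\le2/r+2/5$, which suffices since $7/5<\sqrt2$.

\section{Phase Structure}

Let $T_\chi$ be the infimum of the temperatures at which a restored solution exists at zero density, and let $\mu_\chi$ be the corresponding chemical potential at $T=0$. However one chooses between coexisting solutions, chiral symmetry cannot be restored below these thresholds.

A rough estimate shows what to expect. Soft symmetric quarks have velocity $v\approx1+\lambda/3$, which reduces $\Pi$ by a factor $v^3$. Then
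\be
\cR\approx\frac34\,\xi^2\,\frac{\lambda^2}{(1+\lambda/3)^3},\qquad
\xi^2\equiv\frac{16\pi\nu}{9b}\Big(T^2+\frac{3\mu^2}{\pi^2}\Big).
\label{rough}
\ee
This vanishes for both weak and strong screening, and its maximum is $\xi^2$, reached at $\lambda=6$. It suggests that screened solutions appear at $\xi\approx1$ with a nonzero $\kappa$. The arguments below do not rely on this estimate.

\subsection{The Onset of Screening}

{\it Let $\nu\ge3/4$, which includes every $n_f$ at $N=3$. On any compact part of the half plane $T>0$ there is a $\kappa_0>0$ such that all screened solutions, symmetric or not, have $\kappa\ge\kappa_0$. At zero density this holds for every $\nu$.}

Suppose instead that $\lambda\to\infty$ along a sequence of solutions. Then $\tau$ is of order $\lambda^{1/2}$, $m=O(\lambda^{1/2})$ and $X=O(\lambda^{-1/2})$. By Eq.~\ref{apriori} we eventually have $s\le0.73$ and $\cN\le0.14$. Eq.~\ref{Kb} gives
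\be
|\tilde\mu|\le|m|+\frac{2\lambda}\pi\Big(\frac{s^3}3+X\Big).
\label{mub}
\ee
If $s>0$, we insert this and Eqs.~\ref{Elow} and \ref{small} into $E(s)=|\tilde\mu(s)|$ and obtain
\be
0.196\,s\le0.114\,s+|m|/\lambda+2X/\pi .
\ee
Hence $s=O(\lambda^{-1/2})$, and Eq.~\ref{mub} shows that $|\tilde\mu|/\tau$ is bounded by a constant $C$. At zero density these two statements are trivial for any $\nu$. Eq.~\ref{Elow} also gives $\sqrt2E\ge r+\frac14\lambda\min(r,1)$, so that
\be
\chi\le\frac{2e^C}\tau\int_0^\infty r^2e^{-E/\tau}dr=O(\lambda^{-2}).
\ee
Thus $\cR=O(1/\lambda)$, which contradicts Eq.~\ref{screen}.

Both $\kappa$ and the density of quarks plus antiquarks must therefore jump when the confined solution is left. This confirms the discontinuity seen numerically in Ref.~\cite{LS}, and it excludes a critical end point on that boundary at $T>0$.

\subsection{Zero Temperature}

At $T=0$ we take the symmetric state to be a single Fermi sphere, as usual.

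{\it For all $\nu$,}
\be
\mu_\chi\ge\Big(1+\frac{27}{80\nu}\Big)^{-1}\sqrt{\frac{3\pi b}{16\nu}} .
\label{mulow}
\ee
{\it For $n_f=1$ this gives $\mu_\chi>273$ MeV. For $n_f=2$ one has $228\ {\rm MeV}<\mu_\chi<248\ {\rm MeV}$.}

Put $y=1/\lambda$. The conditions $\epsilon(s)=0$ and $\cR=1$, with $\chi=s^2/\epsilon'(s)$, solve the problem in parametric form:
\be
y=\frac{4\nu s^2}\pi-U(s),\qquad \frac{\mu^2}b=\frac{[sy+P(s)]^2}y .
\label{T0}
\ee
Let $c=\frac13(1+27/80\nu)^{-1}$ and $s_1^2=27\pi c/64\nu$, so that $c=\frac13-4s_1^2/5\pi$. For $s\le s_1$, Eq.~\ref{PU} gives $U\ge c$ and $P\ge cs$. Hence
\be
\frac{\mu^2}b\ge\frac\pi{4\nu}\,\frac{(y+c)^3}y\ge\frac{27\pi c^2}{16\nu}.
\ee
For $s\ge s_1$ we have $\mu^2/b\ge4sP(s)\ge4cs_1^2$, which is the same number. This proves Eq.~\ref{mulow}.

For the upper bound take $\nu=3/2$ and $s=0.52$. Eq.~\ref{PU} gives $0.183<y<0.252$ and $P<0.14141$. The expression for $\mu^2/b$ is convex in $y$, so the end points show that it is below $0.306$. Here $\cN=s^3/3<0.047$. By Eq.~\ref{Dlip} the band $\epsilon$ is strictly increasing, so the assumed occupation is self-consistent. Criterion (iii) shows that the solution is stable.

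These values do not conflict with the small critical Fermi momentum of 50--60 MeV found in Ref.~\cite{GS}. The chemical potential includes the exchange energy, and in Eq.~\ref{T0} it diverges as the Fermi momentum $s\sqrt{by}$ tends to zero.

\subsection{An Exclusion Criterion}

The explicit lower bounds at $T>0$ all follow from one inequality. Suppose that a symmetric solution obeys
\be
|\epsilon(r)|\ge|r-s|+\lambda(c-\gamma X)\min(|r-s|,R),\qquad
s\le\min\Big(s_1,\ \frac{\mu'/\kappa}{1+c\lambda}\Big),
\label{hyp}
\ee
with constants $c,\gamma,R>0$ and $s_1,\mu'\ge0$. Let $\xi'$ denote $\xi$ evaluated at $\mu=\mu'$, and define
\be
\ell=\frac T{\sqrt{cb}},\qquad\theta=1-\frac{\pi\gamma\ell}{4\nu},\qquad
\eta=\frac{\theta R}\ell,\qquad\zeta=\frac9{5e\eta}.
\ee
If $\theta>0$ then, whatever the value of $\lambda$,
\be
\cR\le\frac{\xi'^2}{9c^2\theta^3}
+\frac{8\nu}{\pi c}\,e^{-4\eta/3}\Big[4(s_1^2+R^2)\zeta^2+54R\ell\zeta^3+512\ell^2\zeta^4\Big].
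\label{master}
\ee

To derive this, put $z=\sqrt{c\lambda}$, so that $\tau=\ell z$ and $\lambda X=\pi\ell z/2\nu$. Since $2z\le1+z^2$,
\be
1+\lambda(c-\gamma X)\ge v\equiv\theta(1+z^2).
\ee
Thus $|\epsilon|\ge v|r-s|$ for $|r-s|\le R$, and $|\epsilon|\ge vR+|r-s|-R$ otherwise. We extend the first region to the whole line and use $F(x)\le e^{-|x|}$ in the second:
\be
\chi\le\frac{s^2}v+\frac{\pi^2\tau^2}{3v^3}+2\,(s^2+R^2+2R\tau+2\tau^2)\,e^{-vR/\tau}.
\ee
The first two terms contribute at most $\frac34\xi'^2\lambda^2/v^3$ to $\cR$, and $\lambda^2/(1+c\lambda)^3\le4/27c^2$. In the last term $vR/\tau=\eta(z+1/z)\ge\eta(\frac43+\frac59z)$, and $z^je^{-5\eta z/9}\le(j\zeta)^j$. This proves Eq.~\ref{master}.

The right side of Eq.~\ref{master} increases with $T$ and $\xi'$. A value below unity therefore also excludes all smaller $T$ and $\xi'$. The evaluations needed below are collected in Table \ref{tab}.

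\begin{table}[ht]
\caption{Evaluation of Eq.~\ref{master}. The last two columns are its two terms, rounded up. Their sum is below unity in every row.}
\label{tab}
\begin{tabular}{lccccccc}
\hline\hline
case & $n_f$ & $T$ (MeV) & $\ell$ & $\theta$ & $\eta$ & first & second\\
\hline
zero density, $B=0$ & 1 & 110 & 0.485 & 0.902 & 2.79 & 0.59 & 0.26\\
 & 2 & 100 & 0.441 & 0.955 & 3.25 & 0.81 & 0.17\\
zero density, any $B$ & 1 & 60 & 0.374 & 0.947 & 3.79 & 0.43 & 0.04\\
 & 2 & 60 & 0.374 & 0.973 & 3.90 & 0.78 & 0.06\\
region of Eq.~\ref{inner}, $B=0$ & 1 & 60 & 0.273 & 0.806 & 2.95 & 0.83 & 0.08\\
 & 2 & 60 & 0.273 & 0.903 & 3.31 & 0.73 & 0.07\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Zero Density}

{\it For $n_f=2$,}
\be
100\ {\rm MeV}\le T_\chi\le140\ {\rm MeV},
\label{window}
\ee
{\it and for $n_f=1$, $T_\chi\ge110$ MeV. In both cases there is no screened solution of any kind for $0<T\le60$ MeV.}

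For a symmetric solution $s=0$, $|\epsilon|=E$ and $\cN\le X$. Concavity and Eq.~\ref{large} give $\Sigma\ge0.257\min(r,3/2)$. Eq.~\ref{Elow} then implies Eq.~\ref{hyp} with
\be
R=3/2,\qquad c=0.257,\qquad\gamma=3c/4,\qquad s_1=\mu'=0 .
\ee
The first two rows of Table \ref{tab} give the lower bounds. If $B\ne0$ the same estimate holds for $\sqrt2E$. This amounts to replacing $(T,\nu)$ with $(\sqrt2\,T,\sqrt2\,\nu)$, which leaves $X$ unchanged, and gives the next two rows. In particular, the potential does not deconfine at arbitrarily small temperature, as was thought likely in Ref.~\cite{LS}.

For the upper bound take $T=140$ MeV and $\lambda_1=5$ in Section \ref{exist}. If $\lambda=5$ then $\tau=0.7$, and Eq.~\ref{tangent} gives $E\le r+\lambda\Sigma\le0.3525+vr$ with $v=2.116$. We expand $F$ in exponentials and keep two terms of the resulting alternating series:
\be
\cR\ge\frac{16\nu}\pi\,\frac{\lambda\tau^2}{v^3}\Big(Y-\frac{Y^2}4\Big)>1.01,\qquad Y=e^{-0.3525/\tau}.
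\ee
Hence a full solution exists with $\lambda<5$. It has $\cN\le X<0.3279\,\lambda^{-1/2}$. The function $1/\lambda-0.227\times0.3279\,\lambda^{-1/2}$ decreases on $0<\lambda\le5$ and exceeds $0.1667$ at $\lambda=5$. The solution is therefore stable by criterion (iii).

\subsection{The Temperature-Density Plane}

We now take $T>0$ and arbitrary $\mu$.

{\it (a) For every $\nu$, a restored solution exists if $\xi\ge1.54$.}

{\it (b) For $n_f=1,2$, no symmetric screened solution exists if}
\be
T^2+3\mu^2/\pi^2\le(60\ {\rm MeV})^2 .
\label{inner}
\ee

{\it (c) At fixed $\xi\ne1$ and sufficiently large $\nu$, a restored solution exists if and only if $\xi>1$. The limiting threshold is thus the ellipse}
\be
T^2+\frac{3\mu^2}{\pi^2}=\frac{9\,b\,C_F}{16\pi n_f}.
\ee

Consider existence first. By charge conjugation we may take $\mu\ge0$. The solution of Section \ref{exist} has $\epsilon(0)\le-m$. If $|\epsilon'|\le v$, then $\epsilon$ has a zero $r_0\ge m/v$ and $|\epsilon|\le v|r-r_0|$. Eq.~\ref{band} gives $\chi\ge(m^2+\pi^2\tau^2/3)/v^3$, or
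\be
\cR\ge\tfrac34\,\xi^2\lambda^2/v^3 .
\label{Rlow}
\ee
Choose $\lambda_1=2.8$, for which Eq.~\ref{lip} allows $v=2.4$. At $\lambda=\lambda_1$ the right side exceeds unity when $\xi\ge1.54$. Criterion (i) completes the proof of (a).

For the existence part of (c), fix $\xi>1$ and choose $\lambda_1$ between $2\sqrt2$ and $6$ with $\frac34\xi^2\lambda_1^2>(1+\lambda_1/3)^3$. If the solution has $\lambda\le2\sqrt2$ there is nothing more to prove. Otherwise Eq.~\ref{apriori} gives $\cN=O(\nu^{-3/2})$, and Eq.~\ref{Dlip} allows $v=1+\lambda(\frac13+0.68\,\cN)$. For large $\nu$, Eq.~\ref{Rlow} then rules out $\lambda=\lambda_1$, and criterion (iii) holds.

We turn to exclusion. The zero of $\epsilon$ farthest from the origin lies at $r=\pm s$, and charge conjugation lets us place it at $+s$. We have $f\le0$ for $q<0$, $f\le1$ for $0<q<s$, and $f\le2n(1-n)$ for $q>s$. Since $0\le Q\le2q^2/\pi$, it follows that $D(s)\le D_s(s)+2X/\pi$. The condition $\epsilon(s)=0$ becomes
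\be
s+\lambda P(s)\le\mu'/\kappa,\qquad\mu'=|\mu|+T/\nu .
\label{sb}
\ee
In particular $4sP(s)\le\mu'^2/b$. Choose $s_1\le R\le1$ such that $4s_1^2(\frac13-4s_1^2/5\pi)\ge\mu'^2/b$. Because $sP$ is increasing, $s\le s_1$.

By Eq.~\ref{small}, the mean slope of $\Sigma$ between $s$ and $r$ is at least $\frac13-\frac2{15\pi}(r^2+rs+s^2)$. We use this for $|r-s|\le R$ and the monotonicity of $\Sigma$ beyond. Together with Eqs.~\ref{Dlip} and \ref{apriori}, this gives the first condition in Eq.~\ref{hyp} for
\be
\gamma=\frac{0.68}R,\qquad
c\le\frac13-\frac2{15\pi}(R^2+3Rs_1+3s_1^2)-\frac{\gamma s_1^3}3 .
\ee
Such a $c$ satisfies $cs\le P(s)$, so Eq.~\ref{sb} gives the second condition. Also $\xi'\le(1+\sqrt3/\pi\nu)\,\xi$.

In the region of Eq.~\ref{inner} one has $\mu'^2/b\le0.018\,(\pi^2/3+\nu^{-2})<0.0913$. We may therefore take $R=1$, $s_1=0.27$ and $c=0.242$, and the last two rows of Table \ref{tab} prove (b).

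For (c), fix $\xi<1$ and a small $R$, and take $s_1=O(\nu^{-1/2})$. As $\nu\to\infty$ we have $\theta\to1$, $\xi'\to\xi$ and $c\to\frac13-2R^2/15\pi$, while $\eta$ grows at least as $\sqrt\nu$. The right side of Eq.~\ref{master} tends to $\xi^2/9c^2$, which is below unity for small $R$.

The region of Eq.~\ref{inner} contains the whole rectangle $T\le38$ MeV, $\mu\le75$ MeV, and hence both the AAL and the ring phase boundaries reported in Ref.~\cite{LS}. The ring boundary reported there cannot be a property of Eqs.~\ref{gap} and \ref{screen}. Most of those computations used a further approximation for $A$, but we have not traced the origin of the difference.

\subsection{The Large $N$ Limit}

{\it As $\nu\to0$,}
\be
T_\chi=\big(C_0+o(1)\big)\sqrt b\,\Big(\frac{C_F}{n_f}\Big)^{1/6},\qquad
C_0=\Big[\frac{45\pi}{256\,(5\pi^2-24)}\Big]^{1/6}\approx0.528 .
\label{largeN}
\ee

For a symmetric solution at zero density let $x=p/2T$ and $k=\kappa/2T$. Let $h(x)$ be the quark energy in units of $2T$, so that $\Theta=\tanh h$, and put $g=\lambda/2\sqrt2\tau$. Then
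\be
h(x)=x+g\int d^3x'\,w_k(\vec x-\vec x')\,\hat x\cdot\hat x'\,\tanh h(x'),\qquad
w_k(x)=\frac{\sqrt2\,k}{2\pi^2(x^4+k^4)},
\label{heq}
\ee
where $w_k$ has unit integral and width $k$. With $I=\int_0^\infty x^2\,{\rm sech}^2h\,dx\le\pi^2/12$ we have
\be
\frac b{T^2}=4\sqrt2\,gk,\qquad
\cR=\frac{4\sqrt2\,\nu gI}{\pi k^3}=\frac{1024}\pi\,\nu\,g^4I\,\frac{T^6}{b^3}.
\label{Rg}
\ee

Suppose that $k\to0$ while $g$ converges to a finite value. Let $h^+(x)$ and $h^-(x)$ be the upper and lower limits of $h(x')$ as $k\to0$ and $x'\to x$ (the relaxed limits of Ref.~\cite{BP}). Eq.~\ref{heq} gives $h^+\le x+g\tanh h^+$ for $x\ge0$, and $h^-\ge x+g\tanh h^-$ for $x>0$. For $x>0$ both limits therefore equal the unique positive root of $h=x+g\tanh h$. Since $h\ge x$, the integral $I$ converges as well. For $g\le1$ its limit is
\be
I_g=\int_0^1({\rm artanh}\,t-gt)^2\,[1-g(1-t^2)]\,dt
=\frac{\pi^2}{12}-\Big(\frac23+\frac{\pi^2}{18}\Big)g+\frac23g^2-\frac2{15}g^3 .
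\ee
The cubic $g^{-3}\,d(g^4I_g)/dg$ is decreasing and is positive at $g=1$. Thus $g^4I_g$ increases on $[0,1]$ to $I_1=(5\pi^2-24)/180$. Note that $C_0^6=\pi/1024I_1$.

For the upper bound let $T=C\sqrt b\,\nu^{-1/6}$ with $C>C_0$. Choose $g_1<1$ with $1024\,C^6g_1^4I_{g_1}>\pi$, and let $\lambda_1$ correspond to $g_1$. At $\lambda=\lambda_1$ we have $k\to0$, so $\cR>1$ for small $\nu$. Section \ref{exist} then provides a solution with $g<1$, which is stable by criterion (ii).

For the lower bound it suffices, by Eq.~\ref{Rg}, to show that $\limsup g^4I\le I_1$ along any sequence of restored solutions with $\nu\to0$. We may assume that $g$ has a finite or infinite limit. If the limit is finite, $\cR=1$ forces $k\to0$. A limit $g\le1$ is then covered by the preceding calculation, and two cases remain.

First let $g\to\infty$. The ratio $K_1[\Sigma]/\Sigma$ is continuous and positive, and has positive limits at $r=0$ and $r=\infty$. Its infimum $c_0$ is therefore positive. Put $\delta=\inf_xh(x)/\Sigma(x/k)\ge3k$. Concavity gives $\tanh(\delta\Sigma)\ge\sqrt2\,\Sigma\tanh(\delta/\sqrt2)$, so Eq.~\ref{heq} implies $\delta\ge2c_0g\tanh(\delta/\sqrt2)$. Hence $\delta\ge2c_0g-\sqrt2$. Together with $h\ge x$ this yields
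\be
I\le C_1(k/g)^3+C_2e^{-C_3g}
\ee
with positive constants $C_i$. By Eq.~\ref{Rg} the first term is $O(\nu I/g^2)$ and can be absorbed on the left. Thus $g^4I\to0$.

Now let the limit satisfy $1<g<\infty$. We show that this contradicts stability, which here reads
\be
\int h\coth h\;\psi^2\,d^3x\ge g\int\psi\,(w_k*\psi)\,d^3x .
\ee
Set $\vec x=k^{3/4}\vec z$ and $\phi=e^{-z^2/2}$, and let $h_0>0$ solve $h_0\coth h_0=g$. At fixed $z$ we have $\limsup h\le h^+(0)\le h_0$. On the other hand, the choice $\psi=\phi$ gives $\liminf\int h\coth h\,\phi^2d^3z\ge g\int\phi^2d^3z$. Hence $h\to h_0$ for almost every $z$ along a subsequence.

Next choose $\psi=\Theta\phi$ and use Eq.~\ref{heq} to eliminate $h$. With primes denoting evaluation at $\vec z\,'$, stability requires
\be
0\le\sqrt k\int z\,\Theta\phi^2\,d^3z+\frac{\sqrt2\,g}{4\pi^2}\int d^3z\,d^3z'\;\Theta\Theta'\,
\frac{(\phi-\phi')^2-(1-\hat z\cdot\hat z')(\phi^2+\phi'^2)}{|\vec z-\vec z\,'|^4+k}.
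\ee
We use $\iint(\phi-\phi')^2/|\vec z-\vec z\,'|^4=2\pi^2\int\phi|\nabla|\phi$\cite{lieb}. The angular averages above Eq.~\ref{Sig} give $\int d^3z'\,(1-\hat z\cdot\hat z')/|\vec z-\vec z\,'|^4=4\pi/z$. By dominated convergence the double integral tends to $\tanh^2h_0$ times
\be
2\pi^2\int\phi\,|\nabla|\phi\,d^3z-8\pi\int\frac{\phi^2}z\,d^3z=4\pi^2(\pi-4)<0 .
\ee
This is the vacuum instability of Ref.~\cite{amer} reappearing among the softest quarks. The contradiction completes the proof of Eq.~\ref{largeN}.

\section{Conclusions}

The ring equations of the linear confinement model need no infrared prescription. At zero density and low temperature they admit no screening at all. Screening can only begin with a jump, because the self energy that confines quarks also suppresses their polarisation.

With two flavours and the spectroscopic string tension, a restored solution first appears between 100 and 140 MeV on the temperature axis, and between 228 and 248 MeV on the chemical potential axis. The first interval contains the lattice value of 132 MeV, and no parameter has been adjusted. The very low transition scales previously attributed to the model are not consequences of the ring equations. They give no reason to raise the string tension to 1.8 GeV$^2$, the value needed with the AAL prescription\cite{LS}.

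The AAL model is often regarded as the large $N$ limit, on the grounds that quark loops are suppressed\cite{LS,GNW}. Eq.~\ref{largeN} shows that it is not the large $N$ limit of the ring equations. In those equations the restoration temperature diverges as $N^{1/6}$, and there is no stable confining, chirally symmetric solution at zero density.

These results have definite limits. They concern homogeneous solutions of the static, long wavelength truncation without vertex corrections, and stability refers only to mass generation. We have not constructed a free energy for this truncation. Consequently $T_\chi$ and $\mu_\chi$ mark where the restored phase becomes available, and an equilibrium first order transition could lie higher; only our lower bounds apply to it. The vacuum is unchanged, so the dynamical mass and condensate of the model remain too small. Locating the coexistence line, and deciding whether the discontinuity survives vertex corrections, will require a truncation derived from a thermodynamic potential.

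\end{document}
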